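\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\CB}{\mathcal{B}}
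\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

\title{Spectral Intertwining Operators via Grothendieck Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the main theorems of Q.~Chen on the intertwining operators between the spectral Eisenstein series of two parabolic subgroups with a common Levi subgroup. The integral intertwining operator is obtained by pulling back and pushing forward along one proper correspondence, and the L-functions enter as Jacobian determinants. The remaining assertions follow from a weight estimate on Bruhat strata. All components are treated at once. The proof uses no case of the categorical local Langlands correspondence, no Demazure operators and no reduction to rank one.
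\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $F$ be a $p$-adic field. Two parabolic subgroups $P,Q$ of a reductive group over $F$ with a common Levi subgroup give two induction functors, which are related by a rational intertwining operator. Dat (\cite{Dat}, (2.11)) defines this operator without integrals: the identity functor is a graded piece of the Mackey filtration of $r_Q\circ i_P$, and the operator is adjoint to the rational retraction onto that piece. These operators are not transitive. Langlands (\cite{Langlands}, Appendix II) conjectured that a ratio of L-functions, together with $\epsilon$-factors, makes them so.

In the categorical form of the local Langlands conjecture (\cite{FS}, Conjecture X.1.4), parabolic induction should correspond to the spectral Eisenstein series on the stack of L-parameters. Chen \cite{Chen} discovered that the intertwining operators and their normalization have unconditional counterparts on this stack.

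The proof in \cite{Chen}, which is the only one we know, begins with the unipotent component. It uses the twisted Springer theory of Xiao--Zhu \cite{XZ} on a simply connected cover to extend the operator to the generic locus. Local models, a reduction to rank one and Beauville--Laszlo gluing then extend it everywhere. Zhu's tame categorical local Langlands correspondence \cite{ZhuTame} supplies the necessary vanishing and injectivity statements, and the constant term is built from a basis of Demazure operators. The other components are reached by descent. The purpose of this article is to replace these steps by two direct arguments with coherent sheaves.

\subsection{Main results}

We work on the spectral side throughout. Let $\bG$ be a connected reductive group over $k=\overline{\mathbb{Q}}_\ell$, $\ell\neq p$, on which the Weil group $W_F$ acts through a finite quotient $\Gamma$ preserving a pinning. Let $\bP,\bQ$ be parabolic subgroups with a common Levi subgroup $\bM$, all stable under $\Gamma$. The maps of stacks of parameters
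\[
\Par_\bM\xleftarrow{\ q_P\ }\Par_\bP\xrightarrow{\ p_P\ }\Par_\bG
\]
define $\Eis_P=p_{P*}q_P^*$. We write $\CZ(\CC)=\End(\id_\CC)$ for the center of a category $\CC$. The three theorems below are \cite{Chen}, Theorems 1.2.1--1.2.3. We state the last two in the stronger form of \cite{Chen}, Sections 3.4 and 3.5.

The first theorem concerns the regular semisimple and generic loci (Definition \ref{loci}).

\begin{theorem}[Normalized intertwining]\label{thmA}
There is a canonical isomorphism
\[
J^\circ_{Q|P}\colon \Eis_P^{rs,g}\xrightarrow{\sim}\Eis_Q^{rs,g}
\]
of functors $D\Coh(\Par_\bM^{rs,g})\to D\Coh(\Par_\bG^{rs,g})$, and $J^\circ_{R|Q}\circ J^\circ_{Q|P}=J^\circ_{R|P}$ for any third such parabolic $\mathbf{R}$. The $\CZ(D\Coh(\Par_\bM^{rs,g}))$-module $\Hom(\Eis_P^{rs,g},\Eis_Q^{rs,g})$ is free with basis $J^\circ_{Q|P}$.
\end{theorem}

Now let $\phi$ be an elliptic semisimple parameter for $\bM$, with connected component $\Par_{\bM,\phi}$. Denote by $I$ the inertia group, by $\Fr$ an arithmetic Frobenius and by $q$ the cardinality of the residue field. For $s=0,1$ we have a rational function on $\Par_{\bM,\phi}$,
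\[
L_{Q|P}(s)=\det\bigl(1-q^{-s}\Fr\mid(\fn_\bQ/\fn_\bP\cap\fn_\bQ)^I\bigr)^{-1},
\]
where $\fn$ is the Lie algebra of the unipotent radical. Let $V$ be an irreducible representation of $C_\bM(\phi)$. The central torus $C_\bM(\phi)^\circ$ acts on $V$ by a character. We assume that this character is invariant under the Frobenius-fixed elements of the Weyl group of $C_\bG(\phi|_I)^\circ$; for instance, it may be trivial. In the next two theorems the Eisenstein functors are restricted to the $V$-isotypic block $D\Coh(\Par_{\bM,\phi})_V$.

\begin{theorem}[Integral intertwining]\label{thmB}
There is a unique transformation $j_{Q|P}\colon\Eis_P\to\Eis_Q$ equal to $L_{Q|P}(1)^{-1}J^\circ_{Q|P}$ over the regular semisimple and generic locus. The $\CO(\Par_{\bM,\phi})$-module $\Hom(\Eis_P,\Eis_Q)$ is free with basis $j_{Q|P}$.
\end{theorem}

The unnormalized operator is the rational transformation $J_{Q|P}=L_{Q|P}(0)\,j_{Q|P}$.

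\begin{theorem}[Constant term and unnormalized intertwining]\label{thmC}
The left adjoint $\CT_Q$ of $\Eis_Q$ is defined on the thick subcategory generated by the images of the Eisenstein functors. For the filtration of Definition \ref{filtration}, the $\CO(\Par_{\bM,\phi})$-module $\Hom(\id,\CT_Q\circ\Eis_P/F^{>1})$ is free of rank $1$. It has a basis $s$ such that the composite
\[
\id\xrightarrow{\ s\ }\CT_Q\circ\Eis_P/F^{>1}\longrightarrow\id
\]
with the map induced by the adjoint of $j_{Q|P}$ is $L_{Q|P}(0)^{-1}$. With $J_{Q|P}$ in place of $j_{Q|P}$, the composite is therefore the identity.
\end{theorem}

The idea is to use the correspondence $\Par_\bP\leftarrow\Par_{\bP\cap\bQ}\to\Par_\bQ$ in two ways. First, it is a Bruhat stratum of $\Par_\bP\times_{\Par_\bG}\Par_\bQ$. A weight estimate shows that its contribution to maps $\Eis_P\to\Eis_Q$ is given by its relative dualizing sheaf, which is generated by $L_{Q|P}(0)/L_{Q|P}(1)$ (Proposition \ref{mackey}). Hence every transformation is a regular multiple of $J_{Q|P}$. Second, the correspondence has a proper model, and the trace map of that model is $j_{Q|P}$ (Proposition \ref{existence}). These two bounds match because the L-functions at $0$ and at $1$ have no polar component in common.

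\begin{remark}[Earlier work]
The statements and the definition of $J^\circ$ are Chen's, and Section \ref{sec:components} is a condensed variant of \cite{Chen}, Sections 3.1--3.2, including the use of a point with small stabilizer. The Bruhat stratification underlies the spectral geometric lemmas of \cite{GLC3} and of Hansen--Mann \cite{HM}. A remark in \cite{Chen}, Section 2.5, suggests that it should also explain the filtration in Theorem \ref{thmC}. Bertoloni Meli--Koshikawa (\cite{BMK}, Section 1.1) prove in a Koszul dual setting that a larger class of Eisenstein series have endomorphisms only in degree $0$. Our Lemma \ref{weights} is an instance of the weight argument of Teleman \cite{Teleman} and Halpern-Leistner (\cite{HL}, Proposition 2.1.3). None of these results is assumed below. What we add is the computation of the graded pieces as Jacobians, the construction of $j_{Q|P}$ as a trace, and the deduction of the theorems from these two facts.
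\end{remark}

\begin{remark}
In \cite{Chen}, Section 4, the theorems are applied to compare $J_{Q|P}$ with the classical operator, assuming the categorical local Langlands conjecture. We do not repeat that conditional application. Its inputs on the spectral side, including the formula $F^{\geq w}/F^{>w}\simeq w^*$, are proved here.
\end{remark}

Section \ref{sec:components} describes the components of the stacks of parameters and proves Theorem \ref{thmA}. Section \ref{sec:elliptic} treats the elliptic components and proves Theorems \ref{thmB} and \ref{thmC}.

\section{The components of the stack of parameters}\label{sec:components}

Stacks, fiber products and functors are derived. Categories are $k$-linear stable $\infty$-categories, and $\Hom$ between functors means homotopy classes of natural transformations. Lie algebras are denoted by the corresponding gothic letters.

\subsection{Some standard results}

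Apart from the basic theory of reductive groups and of derived stacks, we use the following facts.

\begin{itemize}
\item[(a)] An automorphism of a connected linear algebraic group stabilizes a Borel subgroup. If it has finitely many fixed points, the group is solvable (\cite{Steinberg}, 7.2 and 10.12; \cite{Winter}).

\item[(b)] A variety over $k$ with an action of a linear algebraic group has an equivariant projective resolution of singularities which is an isomorphism over the smooth locus (\cite{Kollar}, 3.9.1 and 3.36).

\item[(c)] Grothendieck duality (\cite{GR}, Part II). For a separated schematic morphism $f$ almost of finite type, there is a functor $f^!$ on bounded below complexes. It is compatible with composition, smooth base change and tensoring by vector bundles, and it is right adjoint to $f_*$ if $f$ is proper. Put $\omega_f=f^!\CO$. If $f$ is quasi-smooth of virtual dimension $0$, then $\omega_f$ is the determinant of the cotangent complex of $f$.

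\item[(d)] Let $X$ be the quotient of a smooth affine variety by a reductive group. Vector bundles on $X$ are projective objects, and $D\Coh(X)$ is the category of bounded complexes of them. So an exact functor on a direct summand of $D\Coh(X)$ is the same as an additive functor on the vector bundles in that summand. If $\operatorname{Ext}^{<0}(\Phi\CE,\Psi\CE')=0$ for all such bundles, a transformation $\Phi\to\Psi$ is just a family of maps $\Phi\CE\to\Psi\CE$ in the homotopy category, natural in the bundle $\CE$.
\end{itemize}

\subsection{Structure of a component}

Let $\fe$ be a vector bundle with an endomorphism $\Fr$ on a stack $Y$. We denote by $K(\fe)\to Y$ the derived zero locus of $1-q^{-1}\Fr$ in the total space of $\fe$, and we put
\[
L(s,\fe)=\det(1-q^{-s}\Fr\mid\fe)^{-1}.
\]
We use the Weil--Deligne description of $\Par_\bH$, with its usual derived structure (see \cite{FS}, Proposition VIII.2.5, \cite{ZhuCoh} and \cite{Hellmann}). That is, $\Par_\bH$ is $K((\operatorname{Lie}\bH)^I)$ over the stack of parameters without monodromy.

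Every component of $\Par_\bM$ contains a semisimple parameter $\phi$, which we may take to be elliptic in a $\Gamma$-stable Levi subgroup $\bL\subset\bM$. Thus $C_\bL(\phi)^\circ$ is the torus $A=(Z(\bL)^\Gamma)^\circ$, and $\bL=C_\bG(A)$. Let $\sigma\in\bL\rtimes\Gamma$ be the image of $\Fr$; we also write $\sigma$ for conjugation by it. The image of $I$ is finite, so a power of $\sigma$ lies in $C_\bL(\phi)$ and a further power lies in $A$. After an unramified twist with values in $A$, we may assume that $\sigma$ has finite order $n$.

For $\bH=\bL,\bM,\bP,\bQ,\bG$, put $H^\circ=C_\bH(\phi|_I)^\circ$ and
\[
H=\{h\in C_\bH(\phi|_I)\mid h\sigma(h)^{-1}\in H^\circ\},\qquad
Y_H=H^\circ\sigma/H,\qquad X_H=K(\fh)\to Y_H.
\]
Here $H$ acts by conjugation, and $\Fr$ acts on $\fh$ by $\Ad(x)$ at the point $x\in H^\circ\sigma$. Homomorphisms from a finite group are rigid up to conjugation, so $X_H$ is the component $\Par_{\bH,\phi}$ (compare \cite{DHKM}, Section 3). We also use the notation $Y_H$, $X_H$ and $q_H\colon X_H\to X_M$ for any $H=M\ltimes U$, where $U\subset G$ is unipotent and normalized by $M$ and $\sigma$. The tangent complexes are
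\begin{equation}\label{tangent}
\mathbb{T}_{Y_H}=[\fh\xrightarrow{1-\Fr}\fh]\ \text{ in degrees }-1,0,\qquad
\mathbb{T}_{K(\fe)/Y}=[\fe\xrightarrow{1-q^{-1}\Fr}\fe]\ \text{ in degrees }0,1.
\end{equation}

\begin{lemma}[Centralizers]\label{groups}
The groups $G$ and $M$ are reductive, $P^\circ$ is parabolic in $G^\circ$, and $P=M\ltimes U_P$ with $U_P$ the unipotent radical of $P^\circ$. Moreover $L=C_G(A)$, the group $T=L^\circ$ is a maximal torus of $G^\circ$, and $A=(T^\sigma)^\circ$.
\end{lemma}

\begin{proof}
The fixed points of a finite group in a reductive group form a reductive group. Averaging over $\Gamma$, we find a cocharacter $\mu$ of $A$ which defines $\bP$ and $\bM$. Then $\mu$ defines $P^\circ$ in $G^\circ$, and $C_\bP(\phi|_I)=C_\bM(\phi|_I)\ltimes U_P$, whence $P=M\ltimes U_P$. The group $\bM\cap G^\circ=C_{G^\circ}(\mu)$ is connected, so $M=\bM\cap G$. In the same way $L=\bL\cap G=C_G(A)$ and $L^\circ=C_{G^\circ}(A)$. By ellipticity, the identity component of $(L^\circ)^\sigma$ is the central torus $A$. So $\sigma$ has finitely many fixed points on the derived group of $L^\circ$, which is therefore trivial by (a).
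\end{proof}

In particular $Y_P\to Y_G$ and $p_P\colon X_P\to X_G$ are schematic and proper.

\subsection{Intertwining over the regular semisimple and generic locus}

A generic cocharacter of $A$ defines a $\sigma$-stable Borel subgroup $B\supset T$ of $G^\circ$. By (a), every $x\in G^\circ\sigma$ is conjugate into $B\sigma$, and every $x\in M^\circ\sigma$ is $M^\circ$-conjugate into $(B\cap M^\circ)\sigma$. Elements of these cosets act as $\sigma$ on the subquotient $\ft$. Hence $1$ is an eigenvalue of $\Ad(x)$ on $\fg$, respectively on $\fm$, with multiplicity at least $r=\dim A$.

\begin{definition}[Regular semisimple and generic locus]\label{loci}
For $x\in G^\circ\sigma$, write $\det(z-\Ad(x)\mid\fg)=(z-1)^rc_x(z)$ and put $\delta(x)=c_x(1)c_x(q)$. The locus $X_H^{rs,g}\subset X_H$ is defined by $\delta\neq0$.
\end{definition}

For $a\in A$ we have $(a\sigma)^n=a^n$, and $A$ has no zero weight on $\fg/\ft$. So $\delta(a\sigma)\neq0$ for general $a$, and $\delta\neq0$ is dense in each $Y_H$. In particular $r$ is the generic multiplicity of the eigenvalue $1$. Thus $\delta$ depends only on the component of $\Par_\bG$, and the loci are defined on all components.

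\begin{lemma}\label{generic}
Over $\delta\neq0$ the following hold.
\begin{enumerate}
\item We have $X_H=Y_H$. For $H=M\ltimes U$, the map $X_M\to X_H$ is an isomorphism with inverse $q_H$.
\item The map $\iota\colon X_M\to X_G$ is finite \'etale.
\item All $k$-points of $X_M$ are closed, and one of them satisfies $C_M(x)=C_G(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q$ is not an eigenvalue of $\Fr$, we have $X_H=Y_H$. For $x\in M^\circ\sigma$ with $\delta(x)\neq0$, counting multiplicities shows that $1-\Ad(x)$ is invertible on $\fg/\fm$, and so on $\fu$. By induction on the lower central series of $U$, the map $(u,x)\mapsto uxu^{-1}$ from $U\times M^\circ\sigma$ to $H^\circ\sigma$ is an isomorphism over $\delta\neq0$. This proves (1). The map $\iota$ is \'etale by \eqref{tangent}, and proper because (1) identifies it with $p_P$.

Apply (1) with $\bL$ in place of $\bM$ and with $U$ the unipotent radical of $B\cap M^\circ$. It shows that every point of $X_M^{rs,g}$ comes from $T\sigma$. So all stabilizers have dimension $r$, and all orbits are closed. Finally, take $x=a\sigma$ with $\delta(x)\neq0$ and with $a$ generating a Zariski dense subgroup of $A$. Then $C_G(x)\subset C_G(a^n)=C_G(A)\subset M$.
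\end{proof}

On $T\sigma$, the function $\delta$ is a non-zero constant times $L(0,\fg/\ft)^{-1}L(1,\fg/\ft)^{-1}$. So $X_L^{rs,g}$ is the \'etale locus of $X_L\to X_G$, and by the argument just given its images are $X_M^{rs,g}$ and $X_G^{rs,g}$. Our loci are therefore those of \cite{Chen}, Section 3.2.

Put $X=X_M^{rs,g}$. The diagonal of $X\times_{X_G}X$ is open and closed. Base change gives
\[
\iota^*\iota_*=\id\oplus\Theta,
\]
where $\Theta=\mathrm{pr}_{2*}\mathrm{pr}_1^*$ is formed on the complement $X'$ of the diagonal.

\begin{lemma}[Off-diagonal terms]\label{offdiagonal}
Let $\CE$ be a vector bundle on $X$. A map $\Theta\CE\to\CE$ or $\CE\to\Theta\CE$ which intertwines $\Theta(f)$ and $f$ for all $f\in\CO(X)$ is zero.
\end{lemma}

\begin{proof}
Take $x$ as in Lemma \ref{generic}(3). If $y\in X'$ and $\mathrm{pr}_2(y)=x$, then $\mathrm{pr}_1(y)\not\simeq x$; otherwise $y$ would be given by an element of $C_G(x)=C_M(x)$ and would lie on the diagonal. Invariant functions separate closed orbits. So there is $f\in\CO(X)$ with $f(x)=1$ which vanishes at these finitely many points $\mathrm{pr}_1(y)$. The endomorphism $f-\Theta(f)$ of the vector bundle $\Theta\CE$ is invertible at $x$, hence on a dense open substack. Its composite with the given map is zero, so that map is zero.
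\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may work on one component of $\Par_\bM$. Lemma \ref{generic}(1) gives a canonical isomorphism $t_P\colon\Eis_P^{rs,g}\simeq\iota_*$. Put $J^\circ_{Q|P}=t_Q^{-1}t_P$, which is clearly transitive. By adjunction, (d) and Lemma \ref{offdiagonal},
\[
\End(\iota_*)=\Hom(\id\oplus\Theta,\id)=\End(\id).\qedhere
\]
\end{proof}

\section{The elliptic components}\label{sec:elliptic}

From now on $\bL=\bM$. Then $M^\circ=T$, the groups $P^\circ$ and $Q^\circ$ are Borel subgroups of $G^\circ$, and $X_M=Y_M=T\sigma/M$, since $q$ is not an eigenvalue of $\sigma$. We have $L_{Q|P}(s)=L(s,\fq/\fp\cap\fq)$. We proceed in three steps:
\begin{itemize}
\item compute the maps $\Eis_P\CE\to\Eis_Q\CE'$ stratum by stratum;
\item construct $j_{Q|P}$, and use the first step to show that it is a generator;
\item obtain $\CT_Q$ and its filtration from the first step by the Yoneda lemma.
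\end{itemize}

\subsection{Block decomposition}

The normalizer $N_G(T\sigma)$ normalizes $T$, $A$ and $M=C_G(A)$. Put $W=N_G(T\sigma)/M$, a finite group. We fix representatives $\dot w$ with $\dot 1=1$, and let $w$ act on $X_M$ through conjugation by $\dot w$.

The torus $A'=(A\cap G^\circ_{\mathrm{der}})^\circ$ is central in $M$ and acts trivially on $T\sigma$, so its characters grade $D\Coh(X_M)$. Let
\[
\CC\subset D\Coh(X_M)
\]
be the direct summand on which $A'$ acts trivially. It is stable under $W$.

We have $T=A\cdot(1-\sigma)T$, and $1-\sigma$ is invertible on $\ft/\mathfrak{a}$. Hence $X_M=A\sigma/M'$, where $M'=\{m\in M\mid m\sigma(m)^{-1}\in A\}$. This group acts through a finite group of translations, with kernel $C_\bM(\phi)$. So $X_M$ is a gerbe over its coarse space with fibers $BC_\bM(\phi)$. The $V$-isotypic block is the direct summand of $D\Coh(A\sigma/M')$ on which $C_\bM(\phi)$ acts through copies of $V$.

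\begin{lemma}\label{block}
For $V$ as in the introduction, the $V$-isotypic block is a direct summand of $\CC$. If it is non-zero, its center is $\CO(X_M)$.
\end{lemma}

\begin{proof}
For a $\sigma$-orbit of simple roots of $G^\circ$, consider the sum of the positive coroots of the subsystem it generates. These sums span $X_*(A')\otimes\mathbb{Q}$. Each is negated by the longest element of the Weyl group of its subsystem, which is $\sigma$-fixed. So an invariant character of $A$ is trivial on $A'$.

Let $z$ be in the center. Over each point of the coarse space the block has one simple object, and $z$ acts on it by a scalar. By naturality, $z$ acts by this scalar on the fiber of every vector bundle $\CE\neq0$ in the block. So $z_\CE$ is multiplication by the function $\operatorname{tr}(z_\CE)/\operatorname{rk}\CE$, which does not depend on $\CE$.
\end{proof}

We fix any direct summand $\CB$ of $\CC$ and prove Theorems \ref{thmB} and \ref{thmC} on $\CB$, with $\CZ(\CB)$ in place of $\CO(X_M)$. By Lemma \ref{block} this suffices.

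\begin{remark}
Speaking of the $V$-isotypic block presupposes that $M'$ preserves the class of $V$, which is the case exactly when the summand above is non-zero. Otherwise one should take for $\CB$ the summand attached to the $M'$-orbit of $V$. This case is covered as well, with coefficients in $\CZ(\CB)$.
\end{remark}

\subsection{L-functions as Jacobians}

The next lemma is a form of the transformation law for residue symbols (\cite{RD}, III.9). The maps in it are isomorphisms over $\delta\neq0$, so there the sections of their dualizing sheaves are functions.

\begin{lemma}[Jacobians]\label{jacobian}
Let $Y$ be a smooth connected stack, and let $\pi\colon Y\to Y_Q$ be a separated schematic map of finite type which is an isomorphism over $\delta\neq0$.
\begin{enumerate}
\item Let $\fe\subset\pi^*\fq$ be a $\Fr$-stable subbundle and $b\colon K(\fe)\to X_Q$ the induced map. There is an isomorphism $\omega_\pi|_{K(\fe)}\to\omega_b$ equal to $L(1,\fq/\fe)^{-1}$ over $\delta\neq0$.
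\item If $Y=Y_H$ with $H=M\ltimes U\subset Q$, then $\omega_\pi$ has a generator equal to $L(0,\fq/\fh)$ over $\delta\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a map $f$ has tangent complex $[\CF\xrightarrow{d}\CF]$ in degrees $0,1$, with $\CF$ a vector bundle. Then $\omega_f=\det\CF^\vee\otimes\det\CF$ has a tautological generator $\theta$. Where $f$ is \'etale, the section $1$ of $\omega_f=\CO$ is the Jacobian $\det(d)\theta$, so that $\theta=\det(d)^{-1}$.

By \eqref{tangent} this applies to $Y_H\to Y_Q$, with $\CF=\fq/\fh$ and $d=1-\Fr$, which proves (2). It also applies to $K(\fe)\to Y$ and $X_Q\to Y_Q$, with $\theta=L(1,\fe)$ and $\theta=L(1,\fq)$. Now (1) follows from
\[
\omega_b=\omega_{K(\fe)/Y}\otimes\omega_\pi\otimes\omega_{X_Q/Y_Q}^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{coprime}
The functions $L(0,\fg/\ft)^{-1}$ and $L(1,\fg/\ft)^{-1}$ have no common irreducible factor in $\CO(T\sigma)$.
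\end{lemma}

\begin{proof}
The map $\nu(t)=(t\sigma)^n$ is an endomorphism of $T$. For every root $\alpha$, the character $\alpha\circ\nu$ is non-trivial on $A$. The first function vanishes only on the union of the subgroups $\ker(\alpha\circ\nu)$. So each component of its divisor is a component of one of these subgroups, and contains a torsion point $t$. Then $t\sigma$ has finite order, and $q$ is not one of its eigenvalues.
\end{proof}

\subsection{The Mackey formula}

Put $Z=X_P\times_{X_G}X_Q$. It maps to $BP\times_{BG}BQ=P\backslash G/Q$. For $w\in W$, let $Z_w$ be the locally closed subset lying over $P\dot wQ$, and put $H_w=\dot w^{-1}P\dot w\cap Q$. This group is of the form $M\ltimes U$ considered above.

\begin{lemma}[Bruhat strata]\label{strata}
The $Z_w$ form a partition of $Z$. The natural map $i\colon X_{H_w}\to Z$ is a locally closed immersion with image $Z_w$.
\end{lemma}

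\begin{proof}
The classical truncation of $Z$ classifies, modulo $P\times Q$, the triples $(x,N,g)$ with $x\in Q^\circ\sigma$, $N\in\fq$ and $g\in G$ such that
\[
\Ad(x)N=qN,\qquad gxg^{-1}\in P^\circ\sigma,\qquad \Ad(g)N\in\fp.
\]
By the Bruhat decomposition we may take $g\in N_G(T)$, and $MgM$ is then uniquely determined. The element $x$ normalizes the connected group $g^{-1}P^\circ g\cap Q^\circ$, which has $T$ as a maximal torus. So $hx$ normalizes $T$ for some $h$ in this group. Then $hx\in Q^\circ\sigma$ and $ghxg^{-1}\in P^\circ\sigma$ both normalize $T$, and hence lie in $T\sigma$. Thus $g\in N_G(T\sigma)$. For $g=\dot w$ the last two conditions say that $x\in H_w^\circ\sigma$ and $N\in\fh_w$, and the stabilizer of $g$ is $H_w$. This proves the lemma, since being an immersion depends only on classical truncations.
\end{proof}

Over $\delta\neq0$, Lemma \ref{generic} now gives $Z=\coprod_wX_M$ and $\iota^*\iota_*=\bigoplus_ww^*$, so $\Theta=\bigoplus_{w\neq1}w^*$. Let $\CE,\CE'$ be vector bundles on $X_M$. A map $h\colon\Eis_P\CE\to\Eis_Q\CE'$ restricts over $\delta\neq 0$ to a map $\iota_*\CE\to\iota_*\CE'$. By adjunction it has components
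\[
h_w\in\Hom(w^*\CE,\CE')[\delta^{-1}],\qquad w\in W.
\]

As in \cite{Chen}, we order $W$ by $w\leq w'$ if $\bP\dot w\bQ\subset\overline{\bP\dot w'\bQ}$. We only use that $Z_\Sigma=\bigcup_{w\in\Sigma}Z_w$ is closed for every lower set $\Sigma\subset W$, and any partial order with this property would do. Put
\[
\Hom_\Sigma(\CE,\CE')=\{h\colon\Eis_P\CE\to\Eis_Q\CE'\mid h_w=0\text{ for }w\notin\Sigma\},\qquad
\gamma_w=\frac{L(0,\fq/\fh_w)}{L(1,\fq/\fh_w)}.
\]
In particular $\gamma_1=L_{Q|P}(0)/L_{Q|P}(1)$.

\begin{proposition}[Mackey formula]\label{mackey}
Let $\CE,\CE'$ be vector bundles in $\CC$. Then the complex $R\Hom(\Eis_P\CE,\Eis_Q\CE')$ is concentrated in degree $0$, and a map $h$ is determined by its components $h_w$. If $w$ is maximal in a lower set $\Sigma$, there is an exact sequence
\begin{equation}\label{sequence}
0\to\Hom_{\Sigma\setminus\{w\}}(\CE,\CE')\to\Hom_\Sigma(\CE,\CE')\xrightarrow{\ h\mapsto\gamma_w^{-1}h_w\ }\Hom(w^*\CE,\CE')\to0.
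\end{equation}
\end{proposition}

We first compute the contribution of one stratum. Fix $w$ and write $H=H_w=M\ltimes U$. Cohomology with supports in $Z_w$ is computed in an open substack $Z'\subset Z$ in which $Z_w$ is closed.

\begin{lemma}[Weight estimate]\label{weights}
Let $\CK$ be a bounded below quasi-coherent complex on $Z'$ with $i^!\CK\simeq q_H^*\CF$, where $\CF$ is a vector bundle in $\CC$. Then the natural maps
\[
\Gamma(X_M,\CF)\to R\Gamma(X_H,i^!\CK)\to R\Gamma_{Z_w}(Z',\CK)
\]
are isomorphisms.
\end{lemma}

\begin{proof}
We take weights with respect to the sum $\lambda$ of the coroots which are positive for $Q^\circ$. This is a cocharacter of $A'$. So $\CF$ has weight $0$, while $\fu$ has weights $>0$ and $\fg/\fq$ has weights $<0$.

\emph{The first map.} Write $X_H=(\operatorname{Spec}C)/H$, where
\[
C=\CO(U\times T\sigma)\otimes\operatorname{Sym}\fh^\vee\otimes\textstyle\bigwedge\fh^\vee
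\]
is the Koszul algebra. It has weights $\leq0$, and its part of weight $0$ is the Koszul algebra $C_0\simeq\CO(T\sigma)$ of $X_M$. We identify a bounded below complex $\CG$ on $X_H$ with its underlying equivariant $C$-module. Then $R\Gamma(X_H,\CG)$ is computed by the Chevalley--Eilenberg complex $(\bigwedge\fu^\vee\otimes\CG)^M$, and $M$-invariants have weight $0$. Hence
\begin{equation}\label{top}
R\Gamma(X_H,\CG)=(\CG_0)^M\quad\text{if $\CG$ has weights $\leq0$,}
\end{equation}
where $\CG_0$ is the part of weight $0$. Taking $\CG=q_H^*\CF$ shows that the first map is an isomorphism.

\emph{The ideal of the stratum.} Let $\CI$ be the fiber of $\CO_{Z'}\to i_*\CO_{X_H}$. It lies in degrees $\leq0$ and has coherent cohomology. We claim that the graded $C$-module $i^*\CI$ has a semi-free resolution whose generators have weights $>0$. By the graded Nakayama lemma, it suffices to show that its derived fiber at each $x\in T\sigma$ has weights $>0$.

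That fiber is the fiber of $k\to R_x$, where $\operatorname{Spec}R_x=\{x\}\times_{Z}X_H$. As $H^0(R_x)=k$, the algebra $R_x$ has a graded minimal model, which is freely generated by the cohomology of the cotangent complex of $i$ at $x$. Put $\fp'=\Ad(\dot w)^{-1}\fp$. By \eqref{tangent} and the exact sequence
\[
0\to\fh\to\fp'\oplus\fq\to\fg\to\fg/(\fp'+\fq)\to0,
\]
this cotangent complex is built from shifts of $(\fg/(\fp'+\fq))^\vee$. That space has weights $>0$, which proves the claim. It follows that
\[
\CG^m=R\mathcal{H}om\bigl((i^*\CI)^{\otimes m},i^!\CK\bigr)
\]
has weights $\leq-m$. By \eqref{top}, $R\Gamma(X_H,\CG^m)=0$ for $m\geq1$.

\emph{The second map.} Let $\CK^0$ be the local cohomology complex of $\CK$ along $Z_w$, and put $\CK^m=R\mathcal{H}om(\CI^{\otimes m},\CK^0)$. Then $i^!\CK^m=\CG^m$, and $\CI\to\CO$ induces triangles
\[
i_*\CG^m\to\CK^m\to\CK^{m+1}.
\]
The $\CK^m$ are uniformly bounded below, so $i^!$ and $R\Gamma$ commute with their colimit $\CK^\infty$. The map $i^*\CI\to\CO$ is zero, because $\CO\to i^*i_*\CO$ has a retraction. Hence $i^!\CK^\infty=0$. But $\CK^\infty$ is supported on $Z_w$, and a lowest non-zero cohomology sheaf would have local sections killed by the ideal of $Z_w$. So $\CK^\infty=0$. The triangles now give
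\[
R\Gamma(\CK^1)\simeq R\Gamma(\CK^2)\simeq\dots\simeq R\Gamma(\CK^\infty)=0,
\]
and the triangle for $m=0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mackey}]
Adjunction, base change and duality for the proper map $\mathrm{pr}_2\colon Z\to X_Q$ give
\[
R\Hom(\Eis_P\CE,\Eis_Q\CE')=R\Hom(\mathrm{pr}_{2*}\mathrm{pr}_1^*q_P^*\CE,q_Q^*\CE')=R\Gamma(Z,\CK),
\]
where $\CK=\mathrm{pr}_1^*q_P^*\CE^\vee\otimes\mathrm{pr}_2^!q_Q^*\CE'$. On the stratum of $w$ we have
\[
i^!\CK=q_H^*(w^*\CE^\vee\otimes\CE')\otimes\omega_{X_H/X_Q}.
\]
By Lemma \ref{jacobian}, the last factor has a generator equal to $\gamma_w$ over $\delta\neq0$. So Lemma \ref{weights} gives an isomorphism
\[
\Hom(w^*\CE,\CE')\xrightarrow{\sim}R\Gamma_{Z_w}(\CK).
\]
Its composite with restriction to $\delta\neq0$ is the injective map $u\mapsto\gamma_wu$ into $\Hom(w^*\CE,\CE')[\delta^{-1}]$.

For $w$ maximal in $\Sigma$, consider the triangle
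\[
R\Gamma_{Z_{\Sigma\setminus\{w\}}}(\CK)\to R\Gamma_{Z_\Sigma}(\CK)\to R\Gamma_{Z_w}(\CK).
\]
By induction on $\Sigma$, it is a short exact sequence in degree $0$. Its second map is $h\mapsto\gamma_w^{-1}h_w$. Descending induction from $\Sigma=W$ then shows that $R\Gamma_{Z_\Sigma}(\CK)=\Hom_\Sigma(\CE,\CE')$. This gives \eqref{sequence}, and the case $\Sigma=\emptyset$ says that $h$ is determined by its components.
\end{proof}

In particular (d) applies to transformations $\Eis_P\to\Eis_Q$ on $\CB$.

\begin{corollary}\label{bound}
A transformation $h\colon\Eis_P\to\Eis_Q$ on $\CB$ is determined by its restriction to $\delta\neq0$. This restriction is $\gamma_1J^\circ_{Q|P}\cdot z$ for a unique $z\in\CZ(\CB)$.
\end{corollary}

\begin{proof}
For a vector bundle $\CE$, the map $h_\CE$ commutes with the action of $\CO(X_M)$ on $\CE$. So its restriction commutes with $\CO(X_M^{rs,g})=\CO(X_M)[\delta^{-1}]$. By Lemma \ref{offdiagonal}, its components at $w\neq1$ vanish. Apply \eqref{sequence} to $\Sigma=\{w\leq1\}$ and put $z_\CE=\gamma_1^{-1}(h_\CE)_1\in\End(\CE)$. This is natural in $\CE$.
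\end{proof}

\subsection{The integral intertwining operator}

\begin{proposition}[Existence]\label{existence}
There is a transformation $j_{Q|P}\colon\Eis_P\to\Eis_Q$ on $\CC$ equal to $L_{Q|P}(1)^{-1}J^\circ_{Q|P}$ over $\delta\neq0$.
\end{proposition}

The map $Y_{P\cap Q}\to Y_Q$ is not proper in general, so we replace it by a proper model. Recall that $Y_P$ and $Y_Q$ share the dense open substack $X_M^{rs,g}$.

\begin{lemma}[A proper model]\label{model}
There are a smooth connected stack $Y$ and proper schematic maps $\pi_P\colon Y\to Y_P$, $\pi_Q\colon Y\to Y_Q$ over $Y_G$, equal to the identity of $X_M^{rs,g}$ over $\delta\neq0$, with the following properties.
\begin{enumerate}
\item The bundle $\fp\cap\fq$ on $X_M^{rs,g}$ extends to a $\Fr$-stable subbundle $\fr\subset\fg$ on $Y$, contained in $\pi_P^*\fp$ and in $\pi_Q^*\fq$.
\item For a vector bundle $\CE$ in $\CC$, the identity over $\delta\neq0$ extends uniquely to an isomorphism between the pullbacks of $\CE$ to $Y$ through $Y_P$ and through $Y_Q$.
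\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y_P=\widetilde Y_P/G$, where $\widetilde Y_P=G\times^PP^\circ\sigma$ is projective over $G^\circ\sigma$, and likewise for $Q$. The smooth variety $G\times^M(T\sigma)_{\delta\neq0}$ embeds in
\[
(\widetilde Y_P\times_{G^\circ\sigma}\widetilde Y_Q)\times\operatorname{Grass}(\fg),
\]
the last coordinate of $(g,x)$ being $\Ad(g)(\fp\cap\fq)$. Its image is a graph, so it is closed over $\delta\neq0$. Let $\widetilde Y$ be a resolution of its reduced closure as in (b), and put $Y=\widetilde Y/G$. The tautological bundle $\fr$ satisfies (1), since the conditions are closed and hold on a dense open set.

For (2), note that $\CE$ descends to $\overline X=T\sigma/(M/A')$. Put $S=G/G^\circ_{\mathrm{der}}$. The diagonal of $\overline X\to BS$ is given on atlases by
\[
M/A'\times T\sigma\to T\sigma\times T\sigma\times S,\qquad(m,x)\mapsto(x,mxm^{-1},\bar m).
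\]
This map is finite, because $T$ has finite index in $M$ and the homomorphism $T/A'\to T\times S$, $t\mapsto(t\sigma(t)^{-1},\bar t)$, has finite kernel. Since $U_P$ and $U_Q$ lie in $G^\circ_{\mathrm{der}}$, the two maps $Y\to\overline X$ both lift $Y\to BG\to BS$. So the space of isomorphisms between these two lifts is finite over $Y$. It has a section over $\delta\neq0$, which extends uniquely because $Y$ is normal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
Lemma \ref{model}(1) gives proper maps over $X_G$,
\[
X_P\xleftarrow{\ a\ }K(\fr)\xrightarrow{\ b\ }X_Q.
\]
Since $Y$ and $Y_Q$ are smooth of the same dimension, the Jacobian of $\pi_Q$ is a global section of $\omega_{\pi_Q}$, equal to $1$ over $\delta\neq0$. Lemma \ref{jacobian}(1) turns it into a section $\eta$ of $\omega_b$, equal to $L_{Q|P}(1)^{-1}$ over $\delta\neq0$. For a vector bundle $\CE$ in $\CC$, define $j_{Q|P}$ as the composite
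\[
p_{P*}q_P^*\CE\to p_{P*}a_*a^*q_P^*\CE\simeq p_{Q*}b_*b^*q_Q^*\CE\xrightarrow{\ \eta\ }p_{Q*}b_*b^!q_Q^*\CE\to p_{Q*}q_Q^*\CE.
\]
The first map is the unit, the isomorphism is Lemma \ref{model}(2), and the last map is the trace. All are natural in $\CE$. Over $\delta\neq0$ every term is $\iota_*\CE$, and every map other than $\eta$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Existence is Proposition \ref{existence}, and uniqueness follows from Corollary \ref{bound}. The map $z\mapsto j_{Q|P}\cdot z$ on $\CZ(\CB)$ is injective, as one sees over $\delta\neq0$.

Let $h\colon\Eis_P\to\Eis_Q$ be any transformation on $\CB$, and let $z$ be as in Corollary \ref{bound}. Over $\delta\neq0$ we have $h=j_{Q|P}\cdot z'$, where $z'=L_{Q|P}(0)z$. Now apply Corollary \ref{bound} to the pair $(P,P)$, for which $\gamma_1=1$, and to the transformation $j_{P|Q}\circ h$. We find that both
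\[
L_{Q|P}(0)^{-1}z'\qquad\text{and}\qquad L_{P|Q}(1)^{-1}L_{Q|P}(1)^{-1}z'
\]
lie in $\CZ(\CB)$. By Lemma \ref{coprime}, the two multipliers have no common factor. So for each vector bundle $\CE$, the rational endomorphism $z'_\CE$ has no pole along any divisor of $T\sigma$, and is regular. Thus $z'\in\CZ(\CB)$, and $h=j_{Q|P}\cdot z'$ by Corollary \ref{bound}.
\end{proof}

\subsection{Constant term and the unnormalized intertwining operator}

Fix a vector bundle $\CE$ in $\CC$, and regard \eqref{sequence} as an exact sequence of additive functors of the vector bundle $\CE'\in\CC$. Its last term is corepresented by $w^*\CE\in\CC$, so the sequence splits by the Yoneda lemma. By induction, $\Hom_\Sigma(\CE,-)$ is corepresented by a vector bundle $\Phi_\Sigma\CE$ in $\CC$, functorial in $\CE$. The sequence \eqref{sequence} corresponds to an exact sequence of vector bundles, natural in $\CE$,
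\begin{equation}\label{dual}
0\to w^*\CE\xrightarrow{\ s_w\ }\Phi_\Sigma\CE\to\Phi_{\Sigma\setminus\{w\}}\CE\to0,
\qquad h\circ s_w=\gamma_w^{-1}h_w.
\end{equation}
Here $h\in\Hom_\Sigma(\CE,\CE')$ is viewed as a map $\Phi_\Sigma\CE\to\CE'$. By (d), these functors and sequences extend to all of $\CC$.

\begin{proposition}[Constant term]\label{constant}
The left adjoint $\CT_Q$ of $\Eis_Q\colon\CC\to D\Coh(X_G)$ is defined on the thick subcategory generated by the $\Eis_P(\CC)$ for all $\bP$, and $\CT_Q\circ\Eis_P=\Phi_W$.
\end{proposition}

\begin{proof}
The universal map $\Eis_P\CE\to\Eis_Q\Phi_W\CE$ induces
\[
R\Hom(\Phi_W\CE,\CE')\to R\Hom(\Eis_P\CE,\Eis_Q\CE').
\]
For vector bundles this is an isomorphism, because both sides lie in degree $0$ by Proposition \ref{mackey}. So it is an isomorphism for all $\CE,\CE'\in\CC$. Finally, the objects on which a left adjoint with values in $\CC$ is defined form a thick subcategory, since $\CC$ is stable and idempotent complete.
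\end{proof}

\begin{definition}[Filtration]\label{filtration}
We define subfunctors of $\CT_Q\circ\Eis_P$ on vector bundles by
\[
F^{>w}=\ker(\Phi_W\to\Phi_{\{w'\leq w\}}),\qquad F^{\geq w}=\ker(\Phi_W\to\Phi_{\{w'<w\}}),
\]
and extend them to $\CC$ by (d). The left adjoint of $\Eis_Q|_\CB$ and its filtration are obtained by composing with the projection $\CC\to\CB$.
\end{definition}

By \eqref{dual}, we have $F^{\geq w}/F^{>w}\simeq w^*$ on $\CC$. Over $\delta\neq0$, the surjection $\Phi_W\CE\to\Phi_\Sigma\CE$ is the projection of $\bigoplus_{w\in W}w^*\CE$ onto the summands indexed by $\Sigma$. As $\Phi_\Sigma\CE$ is torsion-free, $F^{>w}$ consists of the sections whose generic components at all $w'\leq w$ vanish. So this is the filtration of \cite{Chen}, Section 3.5.

\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion is Proposition \ref{constant}. Maps to or from an object of $\CB$ are not changed by the projection $\CC\to\CB$, so we may omit that projection. Then $\CT_Q\circ\Eis_P/F^{>1}=\Phi_{\{w\leq1\}}$, and \eqref{dual} gives an exact sequence of modules of transformations on $\CB$,
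\[
0\to\CZ(\CB)\xrightarrow{\ s_1\ }\Hom(\id,\Phi_{\{w\leq1\}})\to\Hom(\id,\Phi_{\{w<1\}}).
\]
The vector bundle $\Phi_{\{w<1\}}\CE$ is a summand of $\Theta\CE$ over $\delta\neq0$, naturally in $\CE$. So the last module vanishes by Lemma \ref{offdiagonal}, and $s=s_1$ is a basis of the middle one.

The only non-zero component of $j_{Q|P}$ is $L_{Q|P}(1)^{-1}$, at $w=1$. Hence its adjoint factors through $\Phi_{\{w\leq1\}}$. By \eqref{dual}, the composite with $s$ is
\[
\gamma_1^{-1}L_{Q|P}(1)^{-1}=L_{Q|P}(0)^{-1}.\qedhere
\]
\end{proof}

\end{document}
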